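\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\erf}{erf}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\lt}{\mathrm{l}}
\newcommand{\hv}{\mathrm{h}}
\newcommand{\ZB}{Z_{\mathrm{BTZ}}}
\numberwithin{equation}{section}

\title{\textbf{It from Cardy:}\\[0.4em]\large\textit{Covariant Entanglement and Its Quantum Corrections\\ from the Spectrum of a Single CFT}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the covariant holographic entanglement entropy formula for two intervals, with its quantum corrections, in an individual two-dimensional conformal field theory (CFT). The derivation uses no ensemble average, no vacuum block dominance and no continuation in the replica index. In any compact unitary CFT, the vacuum mutual information equals the expected positive part of a difference of modular Hamiltonians. The error is $O(\log c)$ plus a term measuring how far the torus partition function exceeds that of thermal AdS and the BTZ black hole. When this term is $o(c)$, the Hubeny-Rangamani-Takayanagi formula follows at all cross ratios, and in the disconnected phase heavy states contribute exponentially little to the reduced density matrix. If the light operators also factorize, the order $c^0$ term converges to the mutual information of the bulk free fields, which is the Faulkner-Lewkowycz-Maldacena formula. We give three applications: \textbf{1)} the order $\sqrt c$ rounding of the phase transition; \textbf{2)} entanglement dynamics in the thermofield double; \textbf{3)} any number of intervals in an explicit open domain.
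\end{abstract}

\section{Introduction}

The AdS/CFT correspondence \cite{Maldacena} predicts that bulk geometry can be computed from the operator data of a CFT. Entanglement entropy gives a sharp test. For a boundary region $R$ the prediction is
\begin{equation}\label{eq:qhrt}
S(R)=\frac{\mathrm{Area}(\gamma_R)}{4G_N}+S_{\rm bulk}+o(1)\,.
\end{equation}
The first term is the Ryu-Takayanagi (RT) formula \cite{RT} on a static slice, and the Hubeny-Rangamani-Takayanagi (HRT) formula \cite{HRT} in general. The second is the Faulkner-Lewkowycz-Maldacena (FLM) correction \cite{FLM}. Where two surfaces exchange dominance, a larger correction of order $G_N^{-1/2}$ is expected \cite{MS,DW,MWW}.

The gravitational derivations \cite{LM,DLR,FLM} take the duality as an input. In two dimensions one can start from the CFT instead. The standard argument assumes that the vacuum block dominates the replica partition functions, and then continues in the replica index \cite{Headrick,Hartman,Faulkner,Lin}. Its Lorentzian \cite{ABGH} and one-loop \cite{BDHM,CW} extensions rest on the same two steps. Geng, Hung and Jiang \cite{GHJ}, building on \cite{BGJ}, replaced vacuum dominance by a statistical hypothesis: a Cardy spectrum with Gaussian random OPE coefficients. They obtained the static area term at leading order in $c$ from averaged replica partition functions, again continued in the replica index. Their method has since been applied to reflected entropy \cite{BCJM}. Recently, bounds that avoid replicas have been proved \cite{CF,Xu} and applied at large $c$ \cite{Grimaldi}. In a sparse CFT they reach only the cross ratio $x\approx0.16$, while the transition is at $x=1/2$, and they do not determine the order $c^0$ term.

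In this work we keep only an upper bound on the spectrum, drop the ensemble, and obtain both terms of Equ.~(\ref{eq:qhrt}). The results concern two spacelike intervals $A,B$ in the vacuum, with any relative boost. Let $C,D$ be the complementary intervals, and let $Q=K_A+K_B-K_C-K_D$ be the indicated combination of single-interval modular Hamiltonians.
\begin{itemize}
\item In every CFT, $I(A:B)=\langle\max(Q,0)\rangle+O(\log c+\log\N)$. The number $\N$ is built from torus partition functions, and it is $O(1)$ for the spectrum of 3D gravity (Theorem~\ref{thm:1}). This gives the HRT formula and the correction at its transition.
\item In the disconnected phase, the heavy Virasoro modules contribute at most $2\sqrt\N e^{-\delta c}$ to $\rho_{AB}$ in trace norm (Theorem~\ref{thm:2}).
\item If the light operators factorize, the order $c^0$ term of $I(A:B)$ converges to the FLM term on both sides of the transition (Theorem~\ref{thm:3}). For pure gravity this too follows from the spectrum alone.
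\end{itemize}

The method is to deform the vacuum by $e^{-zQ/4}$ and study the reduced density matrix as a function of complex $z$. Light states are under control near $\mathrm{Re}\,z=0$, and heavy states on $\mathrm{Re}\,z=1$. The two parts are separately holomorphic, so each can be estimated on its own contour. This is a boundary counterpart of fixing areas in the gravitational path integral \cite{DHM,AR,MWW}. The path integral is used only for annuli and tori. For three or more intervals our results cover an explicit open domain, but not all the configurations treated at leading order in \cite{GHJ}.

The plan is the following. Sec.~\ref{sec:review} collects known results and Sec.~\ref{sec:data} states the hypotheses. Sec.~\ref{sec:warmup} is a warm-up that shows where the torus bound fails. Sec.~\ref{sec:deriv} derives the three theorems, Sec.~\ref{sec:app} gives applications, and Sec.~\ref{sec:concl} discusses what remains open.

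\section{Review of Previous Work}\label{sec:review}

\subsection{A Summary of this Section}
We need three known ingredients: the modular Hamiltonians of four adjacent intervals, the bulk prediction, and an integral formula for relative entropy. The next subsection also fixes notation.

\subsection{Two Intervals in the Vacuum}
Consider a compact, unitary, modular invariant CFT with $c=\bar c\geq2$. Four mutually spacelike points with null coordinates $(u_i,v_i)$ cut a Cauchy slice into intervals $A,C,B,D$, in this cyclic order. The cross ratios
\begin{equation}
x=\frac{u_{21}u_{43}}{u_{31}u_{42}}\,,\qquad \bar x=\frac{v_{21}v_{43}}{v_{31}v_{42}}
\end{equation}
are independent numbers in $(0,1)$. Static configurations have $x=\bar x$.

As usual, we take the algebra of $CD$ to be the commutant of the algebra of $AB$. Write the vacuum $\Omega$ as a matrix $M$, with rows on $AB$ and columns on $CD$, and set
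\begin{equation}
\rho=MM^\dagger,\qquad \rho'=M^\dagger M,\qquad \sigma=\rho_A\otimes\rho_B,\qquad\tau=\rho_C\otimes\rho_D\,.
\end{equation}
The mutual information is the relative entropy $I(A:B)=S(\rho\|\sigma)$. With $K_A=-\log\rho_A$ and so on, define
\begin{equation}
Q=K_A+K_B-K_C-K_D\,,\qquad e^{-zQ}M=\sigma^{z}M\tau^{-z}\,.
\end{equation}
The endpoint divergences cancel, and $Q$ is a constant plus a smeared stress tensor. Purity and the single-interval entropy \cite{CC} give its vacuum expectation value,
\begin{equation}\label{eq:mu}
\mu\equiv\langle Q\rangle=I(A:B)-I(C:D)=\frac c6\log\frac{x\bar x}{(1-x)(1-\bar x)}\,.
\end{equation}
Thus $\mu<0$ exactly when $x+\bar x<1$. We write $q_+=\max(q,0)$.

We use density matrix notation throughout, and no constant below depends on a Hilbert space dimension. In the continuum, Schatten norms $\|\cdot\|_p$ are read in Haagerup's $L^p$ spaces \cite{Haagerup}, and $e^Q$ is the spatial derivative $d\tau/d\sigma$ \cite{Connes}. Spatial derivatives of product states were used to relate complementary mutual informations in \cite{Xu}.

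\subsection{The Bulk Prediction}
The two candidate surfaces are the geodesics over $A,B$ and the geodesics over $C,D$. Their lengths differ by $4G_N\mu$, with $c=3/2G_N$. Hence Equ.~(\ref{eq:qhrt}) predicts
\begin{equation}\label{eq:pred}
I(A:B)=\begin{cases}I_\infty(x,\bar x)+o(1)\,,&x+\bar x<1\,,\\ \mu+I_\infty(1-x,1-\bar x)+o(1)\,,&x+\bar x>1\,.\end{cases}
\end{equation}
Here $I_\infty$ is the mutual information of the free bulk fields, boundary gravitons included, between two AdS-Rindler wedges. Equivalently, it is the mutual information of the generalized free fields on the two boundary intervals \cite{LL}. We take this as its definition.

\subsection{Relative Entropy from Tests}
For two states let $E_\gamma(\rho\|\sigma)=\sup_{0\le y\le1}[\rho(y)-\gamma\sigma(y)]=\frac12(\|\rho-\gamma\sigma\|_1+1-\gamma)$, where $\rho(y)=\Tr\rho y$. Frenkel's formula \cite{Frenkel,HT}, which holds for normal states on any von Neumann algebra \cite{CFLS}, is
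\begin{equation}\label{eq:frenkel}
S(\rho\|\sigma)=\int_1^\infty\left[\frac{E_\gamma(\rho\|\sigma)}{\gamma}+\frac{E_\gamma(\sigma\|\rho)}{\gamma^2}\right]d\gamma\,.
\end{equation}
Since $0\le E_\gamma\le1$, the second term contributes at most $1$. We also use two consequences of H\"older's inequality. If $\chi=\sigma^{1/4}G\sigma^{1/4}$ and $0\le y\le 1$, then
\begin{equation}\label{eq:holder}
\|\chi\|_1\le\|G\|_2\,,\qquad|\chi(y)|\le\|G\|_2\,\sigma(y)^{1/2}\,.
\end{equation}

\section{The Large-$c$ Spectral Data}\label{sec:data}

Divide the weights $(h,\bar h)$ of the Virasoro primaries, in any way, into a light set containing the vacuum and a heavy set. Let $P_\lt$ and $P_\hv$ project onto the corresponding modules, and put
\begin{equation}
Z_{\lt,\hv}(\beta,\bar\beta)=\Tr P_{\lt,\hv}\,e^{-\beta L_0-\bar\beta\bar L_0}\,,\qquad Z=Z_\lt+Z_\hv\,.
\end{equation}
With $\beta'=4\pi^2/\beta$ and $\bar\beta'=4\pi^2/\bar\beta$, modular invariance reads
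\begin{equation}\label{eq:modular}
Z(\beta,\bar\beta)=\ZB(\beta,\bar\beta)\,Z(\beta',\bar\beta')\,,\qquad \ZB=\exp\Big[\frac c{24}(\beta'-\beta+\bar\beta'-\bar\beta)\Big]\,.
\end{equation}
The factor $\ZB$ is the weight of the BTZ saddle relative to thermal AdS. For a compact set $\mathcal T\subset(0,\infty)^2$ define
\begin{equation}
\N=\sup_{(\beta,\bar\beta)\in\mathcal T}\left(Z_\lt+\frac{Z_\hv}{\ZB}\right)\geq1\,.
\end{equation}
Our first two theorems are inequalities in terms of $\N$, valid in every CFT. For a sequence of theories with $c\to\infty$ we use the following conditions.

\medskip
\noindent\textbf{(S) Spectrum.} For every compact $\mathcal T$, $\log\N=o(c)$.

\medskip
\noindent\textbf{(F) Factorization.} There is a set of bosonic single-trace operators $O_i$, including $T/\sqrt c$ and $\bar T/\sqrt c$, whose Weyl operators $W(f)=\exp i\sum_iO_i(f_i)$ are local. Vacuum expectation values of products of Weyl operators, and of their M\"obius transforms, converge to those of generalized free fields. Also $Z_\lt(\beta,\bar\beta)$ converges to the Fock space partition function $Z_\infty(\beta,\bar\beta)<\infty$ of these fields.

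\medskip
The spectrum used in \cite{GHJ} has $\N=O(1)$. Indeed, the Cardy density sums to the vacuum character in the dual channel, which is $\ZB$ times a $c$-independent factor. Condition (S) allows subexponentially more states than this. It is stronger than the sparseness conditions of \cite{HKS,DPQ}, since it constrains each of the two sectors also at temperatures where that sector is subdominant. Neither (S) nor (F) refers to the OPE coefficients of heavy operators.

For pure gravity, where $Z_\lt$ tends to the vacuum character, (F) is automatic. Vacuum correlators of $T$ are those of a sum of $\lfloor c\rfloor$ independent stress tensors of central charge $c/\lfloor c\rfloor$. The central limit theorem then makes $T/\sqrt c$ a generalized free field, and its Fock partition function is the vacuum character.

\section{Warm-up Exercise: The Torus Bound}\label{sec:warmup}

Consider $G=\sigma^{-1/4}\rho\,\sigma^{-1/4}$. Hilbert-Schmidt operators on one interval form the Hilbert space $\mathcal H$ of the CFT on a circle, with $\rho_A^{1/2}$ as the vacuum. So $G$ is a vector in $\mathcal H\otimes\mathcal H$, and we can read it as an operator on $\mathcal H$. This reading preserves $\|G\|_2$. We denote the operator norm on $\mathcal H$ by
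\begin{equation}
\|G\|_\times=\sup_{\|a\|_2=\|b\|_2=1}|\Tr[(a\otimes b)G]|\,.
\end{equation}
The projectors $P_{\lt,\hv}$ will always act on $G$ in this reading.

In the path integral, $\rho_A^{\alpha}$ inserts a lune of opening angle $2\pi\alpha$ along $A$, and negative $\alpha$ removes one. The four factors $\rho_{A,B}^{-1/4}$ therefore remove two discs from the sphere and leave a cylinder. Up to M\"obius transformations at the two ends \cite{BDL,CF},
\begin{equation}\label{eq:G0}
G=e^{-sL_0-\bar s\bar L_0}\,,\qquad\cosh\frac s2=\frac1{\sqrt x}\,,\qquad\cosh\frac{\bar s}2=\frac1{\sqrt{\bar x}}\,.
\end{equation}
Hence $\|G\|_2^2=Z(2s,2\bar s)$. Maximizing over $\sigma(y)$ with the help of Equ.~(\ref{eq:holder}) gives
\begin{equation}\label{eq:crude}
E_\gamma(\rho\|\sigma)\le\frac{Z(2s,2\bar s)}{4\gamma}\,.
\end{equation}
By Equ.~(\ref{eq:frenkel}), $I(A:B)\le\log Z(2s,2\bar s)+5/4$. Up to the constant, this is the bound of Xu \cite{Xu}.

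For a static configuration in a sparse CFT, the bound is $O(1)$ only while $2s>2\pi$, that is, for $x<\cosh^{-2}(\pi/2)\approx0.16$. At larger $x$, black holes dominate $\|G\|_2$. We must show that they nevertheless do not affect the von Neumann entropy until $x+\bar x=1$.

\section{Derivation of the Quantum Corrected HRT Formula}\label{sec:deriv}

\subsection*{A Strategic Summary}
We embed $G$ in a holomorphic family of annulus amplitudes $G(z)$. At $z=1$ the roles of $AB$ and $CD$ are exchanged, which acts on the torus as a modular transformation. The heavy part is then divided by exactly $\ZB$. Contour deformation combines this with the bound on the light part near $z=0$. The resulting estimates enter Frenkel's formula, in which we finally take $c\to\infty$.

Below, $(x,\bar x)$ ranges over a compact subset of $(0,1)^2$. The symbols $\kappa,\kappa_0$ denote positive constants that depend only on that subset, and $\kappa$ may change from line to line.

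\subsection{Building Block 1: A Holomorphic Family of Annuli}
For $z=\theta+it$ define
\begin{equation}
\rho_z=\sigma^{z/4}M\tau^{-z/2}M^\dagger\sigma^{z/4}\,,\qquad G(z)=\sigma^{-1/4}\rho_z\,\sigma^{-1/4}\,.
\end{equation}
Equivalently, $\rho_z(y)=\langle\Omega|e^{-zQ/4}\,y\,e^{-zQ/4}|\Omega\rangle$ for $y$ in the algebra of $AB$.

\begin{lemma}\label{lem:1}
There is $\theta_0\in(0,1)$ such that $G(z)$ is a holomorphic family of Hilbert-Schmidt operators for $-\theta_0\le\theta\le1$. As an operator on $\mathcal H$,
\begin{equation}\label{eq:normal}
G(z)=e^{ck(z)}\,U(z)\,e^{-\frac12(\beta(z)L_0+\bar\beta(z)\bar L_0)}\,U'(z)\,,
\end{equation}
where $U,U'$ are unitary and preserve each Virasoro module. The functions $k\in\mathbb R$ and $\beta,\bar\beta>0$ are continuous in $z,x,\bar x$, and they are the same in every CFT.
\end{lemma}

\begin{proof}[Derivation]
First take $x=\bar x$ and $t=0$. Then $G(\theta)=X_\theta X_\theta^\dagger$, where
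\begin{equation}
X_\theta=\sigma^{(\theta-1)/4}M\tau^{-\theta/4}\,.
\end{equation}
This is the half-plane path integral with lunes of angle $(1-\theta)\pi/2$ removed along $A,B$ and lunes of angle $\theta\pi/2$ removed along $C,D$. For $0\le\theta\le1$ the lunes lie in the four disjoint geodesic half-discs over the intervals. The lunes along $A$ and $B$ remain disjoint for slightly negative $\theta$. So $X_\theta$ is the path integral on a quadrilateral with circular sides, and each corner has angle $\pi-(1-\theta)\pi/2-\theta\pi/2=\pi/2$. Gluing two copies along $C$ and $D$ gives an annulus without insertions.

The corners cause no divergence. In the torus $\Tr G^\dagger G$, four right angles meet at each endpoint, so there is no conical singularity. The gluing maps around the endpoint compose to a M\"obius map with unit multiplier. This leaves at most a simple pole in the Schwarzian, so the Weyl anomaly integral converges. A small hole regulating the endpoint, as in \cite{OT,GHJ}, shrinks to the identity operator, and its weight cancels against the normalizations of $M$, $\sigma$ and $\tau$.

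Every annulus is conformal to a straight cylinder with reparametrized boundaries. The cylinder gives the propagator in Equ.~(\ref{eq:normal}), the reparametrizations give $U$ and $U'$, and the Weyl anomaly and Casimir energy give $e^{ck}$.

Next let $t\ne0$. Imaginary powers of $\sigma$ and $\tau$ are modular flows, which act on each side by M\"obius maps fixing its endpoints. They change only the gluing maps and the boundary parametrizations. Their dilations cancel at each endpoint, so the discussion of the corners is unchanged. For each chirality, conformal welding again gives an annulus (compare \cite{GK}). It is quasiconformal to the one at $t=0$, so its modulus is positive and continuous, and it depends holomorphically on $z$. Since the amplitude depends holomorphically on the annulus \cite{Segal,HTen}, Equ.~(\ref{eq:normal}) continues to complex $z$.

Finally let $x\neq\bar x$. Each modular Hamiltonian is the sum of a left-moving part depending on the $u_i$ and a right-moving part depending on the $v_i$. In a given module, the matrix elements of $G(z)$ are fixed by the two-point function of the primary and the Ward identities, both of which factorize. So $G(z)$ is the product of the left-moving factor of the static problem at $x$ and the right-moving factor of the static problem at $\bar x$.
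\end{proof}

Writing $G_{\lt,\hv}=P_{\lt,\hv}G$, we conclude that
\begin{equation}\label{eq:norms}
\|G(z)\|_\times=e^{ck(z)}\,,\qquad\|G_{\lt,\hv}(z)\|_2^2=e^{2ck(z)}Z_{\lt,\hv}(\beta(z),\bar\beta(z))\,.
\end{equation}

\subsection{Building Block 2: Estimates in the Strip}
We do not need to solve the welding problem. The following properties suffice.

\begin{lemma}\label{lem:2}
\begin{itemize}
\item[(a)] $\|G(\theta+it)\|_2\le\|G(\theta)\|_2$, $\ k(\theta+it)\le k(\theta)$, and $\|\rho_{\theta+it}\|_1\le\langle e^{-\theta Q/2}\rangle\le e^{ck(\theta)}$.
\item[(b)] $k(0)=0$, and the derivative of $k(\theta)$ at $0$ is $-\mu/2c$.
\item[(c)] At $z=1+it$ we have $e^{2ck}=1/\ZB(\beta,\bar\beta)$ and $\|G\|_2^2=Z(\beta',\bar\beta')$, where
\begin{equation}\label{eq:dual}
\cosh\frac{\beta'}4=\frac{\cosh(\pi t/2)}{\sqrt{1-x}}\,,\qquad\cosh\frac{\bar\beta'}4=\frac{\cosh(\pi t/2)}{\sqrt{1-\bar x}}\,.
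\end{equation}
\item[(d)] For $0\le\theta\le1$, $\ k(\theta+it)\le\theta\,(k_1-\pi|t|/12)$, where $k_1=(\beta(1)+\bar\beta(1))/48$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $G(\theta+it)=\sigma^{it/4}X_\theta\tau^{-it/2}X_\theta^\dagger\sigma^{it/4}$. H\"older's inequality bounds its Hilbert-Schmidt norm by $\|X_\theta\|_4^2=\|G(\theta)\|_2$. The outer unitaries factorize between $A$ and $B$, so they do not affect $\|\cdot\|_\times$. For unit vectors $a,b$, use the polar decomposition to write $a\otimes b=y_1y_2$ with $y_2=|a|^{1/2}\otimes|b|^{1/2}$. Then
\begin{equation}
\big|\Tr[(a\otimes b)X_\theta\tau^{-it/2}X_\theta^\dagger]\big|^2\le\|y_2X_\theta\|_2^2\,\|y_1^\dagger X_\theta\|_2^2=\Tr[(|a|\otimes|b|)G(\theta)]\,\Tr[(|a^\dagger|\otimes|b^\dagger|)G(\theta)]\,.
\end{equation}
The right side is at most $\|G(\theta)\|_\times^2$, which gives the second claim. For the third, $\|\rho_z\|_1\le\|e^{-\theta Q/4}\Omega\|^2=\Tr[\sigma^{1/2}G(\theta)]\le\|G(\theta)\|_\times$.

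(b) By Equ.~(\ref{eq:G0}), the largest singular value of $G(0)$ is $1$ and is simple. So $k(0)=0$ and $k$ is differentiable there. The function $ck(\theta)-\log\langle e^{-\theta Q/2}\rangle$ is nonnegative by (a) and vanishes at $0$. Its derivative at $0$ therefore vanishes.

(c) Let $G'=\tau^{-1/4}\rho'\tau^{-1/4}$. Cyclicity gives $\|G(1+it)\|_2^2=\Tr[G'\tau^{-it/2}G'\tau^{it/2}]$. By Equ.~(\ref{eq:G0}) applied to $C$ and $D$, $G'$ is a cylinder of length $s'$, with $\cosh(s'/2)=(1-x)^{-1/2}$. Conjugation by $\tau^{it/2}$ applies a boost $R$ of rapidity $\pi t$ at each end. The trace is therefore $\Tr_{\mathcal H}g^2$ with $g=e^{-s'L_0-\bar s'\bar L_0}R$. The left-moving $SL(2)$ matrix of $g$ is
\begin{equation}
\begin{pmatrix}e^{-s'/2}&0\\0&e^{s'/2}\end{pmatrix}\begin{pmatrix}\cosh\frac{\pi t}2&\sinh\frac{\pi t}2\\ \sinh\frac{\pi t}2&\cosh\frac{\pi t}2\end{pmatrix},
\end{equation}
with trace $2\cosh(s'/2)\cosh(\pi t/2)$. So $g^2$ is conjugate to $e^{-\beta'L_0-\bar\beta'\bar L_0}$ with the values in Equ.~(\ref{eq:dual}), and $\Tr g^2=Z(\beta',\bar\beta')$. This torus consists of the same four quadrilaterals as the double of the annulus $G(1+it)$, with the two cycles exchanged. Hence $\beta=4\pi^2/\beta'$ and $\bar\beta=4\pi^2/\bar\beta'$. Comparing Equ.~(\ref{eq:norms}) with Equ.~(\ref{eq:modular}) gives $e^{2ck}=1/\ZB$.

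(d) Equ.~(\ref{eq:dual}) gives $\beta',\bar\beta'\ge2\pi|t|$, as well as $\beta\le\beta(1)$ and $\bar\beta\le\bar\beta(1)$. So $k(1+it)\le k_1-\pi|t|/12$. Also $k(it)\le0$ by (a) and (b). The function $ck=\log\|G\|_\times$ is subharmonic, and it is bounded above by (a). Apply the Phragm\'en-Lindel\"of principle to $k$ minus each of the harmonic functions $\theta(k_1\pm\pi t/12)$.
\end{proof}

Fix $t_0\ge\max(1,12k_1/\pi)$. From now on, $\mathcal T$ consists of the point $(2\pi,2\pi)$ and the values of $(\beta(z),\bar\beta(z))$ for $-\theta_0\le\theta\le1$ and $|t|\le t_0$. This set is compact and does not depend on the CFT.

On the line $\theta=1$ with $|t|\ge1$, part (c) gives $\|G\|_2^2\le Z(2\pi,2\pi)\le\N$. For $|t|\le1$ it gives $\|G_\hv\|_2^2=Z_\hv/\ZB\le\N$. Thus
\begin{equation}\label{eq:heavy}
\|G_\hv(z)\|_2^2\le\N\qquad\text{on the whole line }\theta=1\,.
\end{equation}
For the light part, let $\Gamma$ be the contour through the points
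\[
1-i\infty,\quad 1-it_0,\quad \tfrac1c-it_0,\quad \tfrac1c+it_0,\quad 1+it_0,\quad 1+i\infty\,.
\]
On its two rays we have just bounded all of $G$. On its three segments, part (d) gives $ck\le k_1$. Thus
\begin{equation}\label{eq:light}
\|G_\lt(z)\|_2^2\le e^{2k_1}\N\qquad\text{on }\Gamma\,.
\end{equation}

\subsection{Building Block 3: Trace Norms at Large $c$}\label{sec:tracenorm}
Assume (F) in this subsection. Take any finite list of disjoint intervals, and let $\sigma$ be the product of their vacuum states. Let $\W$ be the algebra of formal polynomials in Weyl operators localized in these intervals. Each $y\in\W$ defines an operator $y_c$ for every $c\le\infty$, with $c=\infty$ denoting the generalized free theory. Put
\begin{equation}
\Lambda_c(y)=\sigma^{1/4}y_c\,\sigma^{1/4}\,,\qquad\psi_c^y=\sigma^{1/2}y_c\,\sigma^{1/2}\,.
\end{equation}
The inner products of the $\Lambda_c(y)$ converge as $c\to\infty$. Indeed, they are values at the middle of the KMS strip of uniformly bounded analytic functions, whose boundary values are real-time correlators that converge by (F). By Kaplansky's density theorem, $\Lambda_\infty(\W)$ is dense, and the images of sums of squares are dense in the positive cone.

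\begin{lemma}\label{lem:3}
For $y=y^\dagger\in\W$, $\ \|\psi_c^y\|_1\to\|\psi_\infty^y\|_1$.
\end{lemma}

\begin{proof}
For the lower bound, choose $b=b^\dagger\in\W$ with $\|b_\infty\|\le1$ and $\psi^y_\infty(b_\infty)$ close to $\|\psi^y_\infty\|_1$. Let $\hat b_c$ be $b_c$ with its spectrum clipped to $[-1,1]$. The $b_c$ are uniformly bounded and their moments converge, so $\sigma((b_c-\hat b_c)^2)\to0$. Hence $\|\psi_c^y\|_1\ge\psi_c^y(\hat b_c)\to\psi_\infty^y(b_\infty)$.

For the upper bound, define on Hermitian vectors $g$ of the limiting theory
\begin{equation}\label{eq:p}
p(g)=\inf_{y_\pm}\Big\{\sigma(y_+)+\sigma(y_-)+\|g-\Lambda_\infty(y_+)+\Lambda_\infty(y_-)\|_2\Big\}\,,
\end{equation}
where $y_\pm$ run over sums of squares in $\W$. This is sublinear, and $p(g)\le\|g\|_2$. Fix $g=\Lambda_\infty(y)$. By the Hahn-Banach theorem there is a Hermitian vector $\eta$ with $\Tr[\eta g]=p(g)$ and $\Tr[\eta\,\cdot\,]\le p$. In particular $|\Tr[\eta\Lambda_\infty(y_+)]|\le\sigma(y_+)$ for all sums of squares. Self-duality of the positive cone gives $-\sigma^{1/2}\le\eta\le\sigma^{1/2}$. Hence $\eta=\sigma^{1/4}b\,\sigma^{1/4}$ for some $b$ in the algebra with $\|b\|\le1$ \cite[Sec.~2.5.4]{BR}. Therefore $p(g)=\psi^y_\infty(b)\le\|\psi_\infty^y\|_1$.

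At finite $c$, the triangle inequality and Equ.~(\ref{eq:holder}) bound $\|\psi_c^y\|_1$ by the bracket in Equ.~(\ref{eq:p}), evaluated in the finite-$c$ theory. For fixed $y_\pm$ the bracket converges. So $\limsup\|\psi_c^y\|_1\le p(g)$.
\end{proof}

Call a family of functionals $\chi_c$, $c\le\infty$, \emph{regular} if for each $\epsilon>0$ some $y\in\W$ satisfies both $\|\chi_\infty-\psi^y_\infty\|_1\le\epsilon$ and $\limsup\|\chi_c-\psi_c^y\|_1\le\epsilon$. The family $\sigma$ is regular. So are linear combinations and tensor products of regular families. By Lemma~\ref{lem:3}, a Hermitian regular family obeys $\|\chi_c\|_1\to\|\chi_\infty\|_1$.

\subsection{Putting the Pieces Together}

\subsubsection{The Area Term}
\begin{theorem}\label{thm:1}
In every CFT, and for every division into light and heavy modules,
\begin{equation}
\langle Q_+\rangle-\log4\ \le\ I(A:B)\ \le\ \langle Q_+\rangle+\log\N+8\log c+\kappa\,.
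\end{equation}
\end{theorem}

\begin{proof}
\emph{Lower bound.} Let $\nu=\tau+\rho'$, and let $Y$ act on matrices by $YM=\sigma^{-1}M\nu$. Then $Y\ge e^Q$, so operator monotonicity gives
\begin{equation}
\langle Q_+\rangle\le\langle\log(1+e^Q)\rangle\le\langle\log Y\rangle+\langle\log(1+Y^{-1})\rangle\,.
\end{equation}
The first term on the right is $S(\rho\|\sigma)-S(\rho'\|\nu)\le I(A:B)+\log2$, because $\Tr\nu=2$. Since $\nu\ge M^\dagger M$, we have $\langle Y^{-1}\rangle=\Tr[\sigma M\nu^{-1}M^\dagger]\le1$. By Jensen's inequality the second term is at most $\log2$.

\emph{Upper bound.} For $\ell\ge0$ we filter out the part of the vacuum with $Q\gtrsim\ell$. Put $\Omega_\ell=\phi_\ell(Q)\Omega$, where
\begin{equation}
\phi_\ell(q)=\frac1{1+e^{(q-\ell)/2}}=\int_{\mathrm{Re}\,w=1/2}\frac{dw}{2\pi i}\,\frac{\pi\,e^{-w(q-\ell)/4}}{2\sin(\pi w/2)}\,.
\end{equation}
Insert this integral in the ket and in the bra, with variables $w=z+i\xi$ and $w'=z-i\xi$. The reduced density matrix of $\Omega_\ell$ is then $\sigma^{1/4}G_\ell\,\sigma^{1/4}$, with
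\begin{equation}
G_\ell=\frac1{4i}\int_{-\infty}^\infty d\xi\ \sigma^{i\xi/4}\left[\int_{\mathrm{Re}\,z=1/2}dz\,\frac{e^{z\ell/2}\,G(z)}{\cosh\pi\xi-\cos\pi z}\right]\sigma^{-i\xi/4}\,.
\end{equation}
For $0<\theta\le1$ the denominator obeys
\begin{equation}
|\cosh\pi\xi-\cos\pi z|\ge2\theta^2\cosh\frac{\pi(t+\xi)}2\cosh\frac{\pi(t-\xi)}2\,,
\end{equation}
and $\|G(z)\|_2$ is bounded in the strip by Lemma~\ref{lem:2}(a). We may therefore split $G=G_\hv+G_\lt$, move the heavy contour to $\theta=1$, and move the light contour to $\Gamma$. On both contours $1/c\le\theta\le1$. Equ.~(\ref{eq:heavy}) and Equ.~(\ref{eq:light}) give
\begin{equation}
\|G_\ell\|_2^2\le\kappa_0\,c^4\N e^\ell\,,\qquad\kappa_0\geq1\,.
\end{equation}

Set $\ell_0=\log(\kappa_0c^8\N)$ and $\gamma=e^{\ell_0+\ell}$. A test $y$ with $\rho(y)>\gamma\sigma(y)$ has $\sigma(y)<1/\gamma$. Then Equ.~(\ref{eq:holder}) gives $\|y^{1/2}\Omega_\ell\|^2\le\|G_\ell\|_2\gamma^{-1/2}\le c^{-2}$. With $p_\ell=\|\Omega-\Omega_\ell\|^2\le\langle1-\phi_\ell(Q)\rangle$, it follows that
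\begin{equation}\label{eq:Ebound}
E_\gamma(\rho\|\sigma)\le(\sqrt{p_\ell}+1/c)^2\le p_\ell+3/c\,.
\end{equation}

Now split the first term of Equ.~(\ref{eq:frenkel}) into three ranges. The range $\gamma\le e^{\ell_0}$ contributes at most $\ell_0$. Since $Z(2s,2\bar s)\le\N e^{\kappa c}$, Equ.~(\ref{eq:crude}) bounds the range $\ell\ge\kappa c$ by $1/4$. In between, Equ.~(\ref{eq:Ebound}) gives at most $3\kappa$ plus
\begin{equation}
\int_0^\infty p_\ell\,d\ell\le\big\langle2\log(1+e^{Q/2})\big\rangle\le\langle Q_+\rangle+\log4\,.
\end{equation}
Adding these contributions proves the upper bound.
\end{proof}

The variance of $Q$ is linear in $c$, so $\langle Q_+\rangle=\mu_++O(\sqrt c)$. Under (S) we obtain $I(A:B)=\mu_++o(c)$. This is the HRT formula, with its transition at $x+\bar x=1$.

\subsubsection{The Decoupling of Heavy States}
Let $\rho_\lt=\sigma^{1/4}G_\lt(0)\sigma^{1/4}$ be the contribution of the light modules to $\rho$.

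\begin{theorem}\label{thm:2}
If $x+\bar x<1$, there are $t_0$ and $\delta>0$, depending only on $x$ and $\bar x$, such that in every CFT
\begin{equation}
\|\rho-\rho_\lt\|_1\le2\sqrt\N\,e^{-\delta c}\,.
\end{equation}
\end{theorem}

\begin{proof}
Since $\mu<0$, Lemma~\ref{lem:2}(b) provides $\theta_1\in(0,\theta_0]$ with $k(-\theta_1)<0$. Consider
\begin{equation}
F(z)=\sigma^{1/4}G_\hv(z)\sigma^{1/4}=\rho_z-\sigma^{1/4}G_\lt(z)\sigma^{1/4}
\end{equation}
on the strip $-\theta_1\le\theta\le1$. It is holomorphic and bounded in trace norm, and $F(0)=\rho-\rho_\lt$. On the boundary,
\begin{equation}
\|F(z)\|_1\le\begin{cases}\sqrt\N\,,&\theta=1\,,\\ 2\sqrt\N\,e^{ck(-\theta_1)}\,,&\theta=-\theta_1,\ |t|\le t_0\,,\\ \sqrt\N\,e^{\kappa c}\,,&\theta=-\theta_1,\ |t|>t_0\,.\end{cases}
\end{equation}
The first line is Equ.~(\ref{eq:heavy}). The second uses the second expression for $F$, Lemma~\ref{lem:2}(a) and Equ.~(\ref{eq:norms}). The third follows from $\|F\|_1\le\|G(-\theta_1)\|_2$, so its $\kappa$ does not depend on $t_0$.

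The function $\log\|F\|_1$ is subharmonic. Let $m$ and $m'$ be the harmonic measures, seen from $z=0$, of the second and third parts of the boundary. Then
\begin{equation}
\log\|F(0)\|_1\le\log(2\sqrt\N)+c\,[\,m\,k(-\theta_1)+m'\kappa\,]\,.
\end{equation}
As $t_0\to\infty$, $m\to1/(1+\theta_1)$ and $m'\to0$. So the bracket is negative for a large enough $t_0$, independent of $c$.
\end{proof}

\subsubsection{The Bulk Entropy Term}
\begin{theorem}\label{thm:3}
Under (S) and (F), Equ.~(\ref{eq:pred}) holds for all $x+\bar x\ne1$. For the spectrum of pure gravity, (S) alone suffices, and $I_\infty$ is the mutual information of the boundary gravitons.
\end{theorem}

\begin{proof}
By Equ.~(\ref{eq:mu}) it is enough to treat $x+\bar x<1$. We first control large $\gamma$. Equ.~(\ref{eq:holder}) gives $E_\gamma(\rho\|\sigma)\le Z_\lt(2s,2\bar s)/4\gamma+\|\rho-\rho_\lt\|_1$. The last term is exponentially small by Theorem~\ref{thm:2} and (S). We use this bound up to $\gamma=e^{\kappa c}$, with $\kappa$ large, and Equ.~(\ref{eq:crude}) beyond. For every $\gamma_0\geq1$,
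\begin{equation}\label{eq:tail}
\limsup_{c\to\infty}\int_{\gamma_0}^\infty E_\gamma(\rho\|\sigma)\frac{d\gamma}\gamma\le\frac{Z_\infty(2s,2\bar s)}{4\gamma_0}\,.
\end{equation}

Next we show that $\rho$ is regular. Equ.~(\ref{eq:G0}) uses only M\"obius covariance, so it holds in the limiting theory and defines a vector $G_\infty$ there. By (F),
\begin{equation}
\|G_\lt(0)\|_2^2=Z_\lt(2s,2\bar s)\to Z_\infty(2s,2\bar s)=\|G_\infty\|_2^2\,.
\end{equation}
By Theorem~\ref{thm:2} and (F), for each $y\in\W$,
\begin{equation}
\Tr[\Lambda_c(y)G_\lt(0)]=\rho_\lt(y_c)=\rho(y_c)+o(1)\to\Tr[\Lambda_\infty(y)G_\infty]\,.
\end{equation}
Expanding the square, we find $\|G_\lt(0)-\Lambda_c(y)\|_2\to\|G_\infty-\Lambda_\infty(y)\|_2$. The limit can be made arbitrarily small by the choice of $y$. Equ.~(\ref{eq:holder}) and Theorem~\ref{thm:2} now show that $\rho$ is regular.

By Sec.~\ref{sec:tracenorm}, $E_\gamma(\rho\|\sigma)$ and $E_\gamma(\sigma\|\rho)$ converge to their free values for each $\gamma$. Dominated convergence and Equ.~(\ref{eq:tail}) let us take the limit in Equ.~(\ref{eq:frenkel}). This gives $I(A:B)\to I_\infty(x,\bar x)$. The last statement follows from the final paragraph of Sec.~\ref{sec:data}.
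\end{proof}

\section{Applications}\label{sec:app}

\subsection{The Rounding of the Phase Transition}
Theorem~\ref{thm:1} holds uniformly across the transition, so we only need the distribution of $Q$. Up to a constant, its left-moving part is $\int f\,T\,du$, where $\langle T(u)T(0)\rangle=c/2(u-i0)^4$. On each interval, $f$ is plus or minus the quadratic modular weight. It is continuously differentiable, and $f'''=\sum_iJ_i\,\delta(u-u_i)$ with
\begin{equation}
J_1=-\frac{2u_{42}}{u_{21}u_{41}}\,,\quad J_2=\frac{2u_{31}}{u_{21}u_{32}}\,,\quad J_3=-\frac{2u_{42}}{u_{32}u_{43}}\,,\quad J_4=\frac{2u_{31}}{u_{41}u_{43}}\,.
\end{equation}
Its variance is
\begin{equation}
\frac c{12}\int_0^\infty\frac{d\omega}{\omega^3}\Big|\sum_iJ_ie^{i\omega u_i}\Big|^2=\frac c{12}\sum_{i<j}J_iJ_j\,u_{ji}^2\log u_{ji}\,.
\end{equation}
The coefficient $J_iJ_ju_{ji}^2$ equals $-4/(1-x)$ for the pairs $12$ and $34$, $-4/x$ for $23$ and $14$, and $4/(x(1-x))$ for $13$ and $24$. Adding the right-movers, the variance of $Q$ is
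\begin{equation}
V=-\frac c3\left[\frac{\log x}{1-x}+\frac{\log(1-x)}x+\frac{\log\bar x}{1-\bar x}+\frac{\log(1-\bar x)}{\bar x}\right].
\end{equation}

All cumulants of $Q$ are linear in $c$, and its generating function is finite near zero by Lemma~\ref{lem:2}(a). So $Q$ is distributed as a sum of $\lfloor c\rfloor$ independent copies of a variable $q$ with bounded moments, namely $Q$ at central charge $c/\lfloor c\rfloor$. For such a sum, the mean of a $1$-Lipschitz function differs from its Gaussian value by at most $\langle|q-\langle q\rangle|^3\rangle/\mathrm{Var}\,q$ \cite{Goldstein}, which is $O(1)$. If $\N$ grows at most polynomially in $c$, we obtain
\begin{equation}\label{eq:cross}
I(A:B)=\frac\mu2\left(1+\erf\frac\mu{\sqrt{2V}}\right)+\sqrt{\frac V{2\pi}}\,e^{-\mu^2/2V}+O(\log c)\,.
\end{equation}
At $x=\bar x=1/2$ this is $\sqrt{4c\log2/3\pi}+O(\log c)$. For static intervals, Equ.~(\ref{eq:cross}) is the crossover that Marolf, Wang and Wang \cite{MWW} obtained in the bulk from fixed-area states in a diagonal approximation. Here it is derived in the CFT, for any boost and with an error bound.

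\subsection{Entanglement Dynamics in the Thermofield Double}
The thermofield double on two lines, at inverse temperature $\beta_0$, is a conformal image of the vacuum. Take $A=[0,L]$ on one side and $B=[d,d+L]$ on the other, and evolve both forward by a time $t$. The exponential map gives
\begin{equation}
\frac x{1-x}=\frac{\sinh^2(\pi L/\beta_0)}{\cosh^2(\pi(d-2t)/\beta_0)}\,,\qquad\frac{\bar x}{1-\bar x}=\frac{\sinh^2(\pi L/\beta_0)}{\cosh^2(\pi(d+2t)/\beta_0)}\,,
\end{equation}
and hence
\begin{equation}
\mu(t)=\frac c3\log\frac{2\sinh^2(\pi L/\beta_0)}{\cosh(2\pi d/\beta_0)+\cosh(4\pi t/\beta_0)}\,.
\end{equation}
For $d=0$, our theorems give the linear growth and saturation of $S(AB)$ found by Hartman and Maldacena \cite{HM}, together with its quantum corrections. For $d\ge L$ we have $\mu(t)<0$ at all times. Under (S) and (F), the mutual information at any fixed time is then $O(1)$. In particular, the order $c$ quasiparticle peak at $t=d/2$ is absent. This is the entanglement scrambling of \cite{ABGH}, obtained without assuming vacuum block dominance.

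\subsection{Multi-interval Entanglement}
Assume (S) and (F). Call a list of intervals \emph{well separated} if it has one element, or if it splits into two well separated groups contained in two spacelike intervals $\hat A,\hat B$ with $x+\bar x<1$. For such a list we claim that
\begin{equation}\label{eq:multi}
\sum_iS(A_i)-S\Big(\bigcup_iA_i\Big)\ \longrightarrow\ \text{its value for the generalized free fields}\,.
\end{equation}

We prove by induction that Equ.~(\ref{eq:multi}) holds and that the vacuum state of the list is regular. Let $\rho_1,\rho_2$ be the states of the two groups and $\rho$ their joint state. The left side of Equ.~(\ref{eq:multi}) is the sum of the same quantities for the two groups, plus $S(\rho\|\rho_1\otimes\rho_2)$. Restriction to subalgebras decreases $E_\gamma$, so this last term obeys the tail bound Equ.~(\ref{eq:tail}) of $\hat A$ and $\hat B$. It remains to show that $\rho$ is regular.

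On $\hat A\hat B$, the vacuum is approximated by finite sums of products $\psi^{y_1}\otimes\psi^{y_2}$. So it suffices to show that each $\psi^{y_1}$, restricted to the first group, is regular. This functional is a matrix element between $\Omega$ and the vector $\rho_{\hat A}^{1/2}y_1$. By the Reeh-Schlieder theorem of the limiting theory, that vector is close to $b\,\Omega$ for a Weyl polynomial $b$ in one interval of the group. The functional is thus close to $b\rho_1$. By induction, $b\rho_1$ is close to $b\,\sigma^{1/2}y\,\sigma^{1/2}$ for some $y\in\W$. Finally, $b\,\sigma^{1/2}$ is close in $\|\cdot\|_2$ to $\sigma^{1/2}b'$ for some $b'\in\W$, which produces $\psi^{b'y}$. The Hilbert space distances used here converge as $c\to\infty$, by Sec.~\ref{sec:tracenorm}, so each approximation also holds at large $c$. This proves the claim.

The other phases follow to $O(1)$ accuracy. Let $R$ be a union of intervals, and join its endpoints in pairs by non-crossing chords. Write $S_e$ for the entropy of the interval cut off by the chord $e$. The chords divide the disc into polygons. Suppose that for each polygon, the intervals cut off by its chords are well separated. Then
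\begin{equation}\label{eq:phases}
S(R)=\sum_eS_e+O(1)\,.
\end{equation}
The upper bound holds for every pairing, by subadditivity and the Araki-Lieb inequality. For the lower bound, take a chord, and let $J$ be the interval on the side where the adjacent polygon borders $R$. Strong subadditivity gives $S(R)\ge S(R\cap J)+S(R\cup J)-S(J)$. Each of the two new regions retains that chord and the polygons on one side of it. Repeating this step reduces the problem to single polygons, where Equ.~(\ref{eq:multi}) and purity apply. Since the upper bound holds for all pairings, the chosen one is minimal, and Equ.~(\ref{eq:phases}) is the HRT formula.

\section{Conclusions and Discussions}\label{sec:concl}

We have derived the two-interval entropy of a single CFT at orders $c$ and $c^0$ away from the transition, and at order $\sqrt c$ at the transition, for all spacelike configurations. The Gaussian OPE statistics of \cite{GHJ} is not needed for these results. The only information about black hole microstates that enters is an upper bound on their number. The operator $Q$ plays the role of the difference between the two areas, and its sign selects the surface.

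The results have three limitations. First, Lemma~\ref{lem:1} and Lemma~\ref{lem:2}(c) use sewing and Weyl covariance of the path integral at the usual level of rigor in CFT. We have not derived them from the axioms of conformal nets. Second, (S) is the spectrum predicted by semiclassical 3D gravity, but we know of no sequence of CFTs that has been proved to satisfy it. Hagedorn growth violates it at high temperatures. Theorems~\ref{thm:1} and \ref{thm:2} still hold in such theories, and they are useful whenever $\N$ stays small on the set $\mathcal T$ required by the cross ratios. Third, the well separated domain does not exhaust the configurations of three or more intervals. Three equal and equally spaced intervals near their transition lie outside it. For such configurations, and for multi-boundary states, the analogue of $G(z)$ leads to surfaces of higher genus. It would be interesting to know what bound on their OPE data should replace (S).

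\end{document}
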